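\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{.1in}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}

\title{On Isomorphisms between Quotients of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S_\kappa(\mu)$ be the group of permutations of $\mu$ which move fewer than $\kappa$ points. Shelah and Truss classified the groups $S_\lambda(\mu)/S_\kappa(\mu)$ up to elementary equivalence. We treat isomorphism, and prove in ZFC that the group always determines $\kappa$ and $\lambda$. It also determines $\mu$, except possibly when $\lambda=\kappa^+$ and $\kappa<\nu\le\mu$ for some $\nu$ with $\cf(\nu)=\cf(\kappa)$. The exception cannot be removed for any $\kappa$. In particular, whether $S_{\aleph_1}(\aleph_\omega)$ and $S_{\aleph_1}(\aleph_{\omega+1})$ are isomorphic modulo finitary permutations is independent of ZFC, relative to large cardinals. For uncountable $\kappa$ we show that all automorphisms of ${\rm Sym}(\mu)/S_\kappa(\mu)$ are inner if $\kappa<\mu$ or $\kappa$ is a successor, and that in $L$ there are outer automorphisms in every other case. The elementary classification is also extended to quotients by alternating groups.
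\end{abstract}

\section{Introduction}

In \cite{ST} Shelah and Truss determined when two of the groups
$$G_{\kappa\lambda\mu}=S_\lambda(\mu)/S_\kappa(\mu)\qquad(\aleph_0\le\kappa<\lambda\le\mu^+)$$
are elementarily equivalent. Here $S_\kappa(\mu)$ consists of the members of $S(\mu)={\rm Sym}(\mu)$ with support of size less than $\kappa$. They left three questions. The first, which they trace to Scott's book \cite{Scott}, is which of the groups are isomorphic. The second is what their outer automorphisms are; it was suggested that there might be none for uncountable $\kappa$. The third is whether the classification carries over to quotients by the alternating group $A(\mu)$. Our main subject is the first question, and the tools needed for it apply to the other two as well.

We start from the interpretation in $G_{\kappa\lambda\mu}$ of the ring of sets ${\cal P}_\lambda(\mu)/{\cal P}_\kappa(\mu)$. This is due to Rubin, and is proved in another way in \cite[Section 3]{ST}. It gives $\cf(\kappa)$ at once, so the difficulties lie with singular $\kappa$, and with $\mu$. The structures ${\cal M}_{\kappa\lambda\mu}$ of \cite{ST} do not resolve them: for instance those with $\lambda=\kappa^+\le\mu$ and $\cf(\kappa)>2^{\aleph_0}$ are all isomorphic.

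As for automorphisms, conjugation by $S(\mu)$ supplies outer ones when $\lambda\le\mu$, so the question concerns $S(\mu)/S_\kappa(\mu)$. For $\kappa=\aleph_0$ the outer automorphism group is infinite cyclic, by Alperin, Covington and Macpherson \cite{ACM} for countable $\mu$ and by Truss \cite{Truss} in general. The analogous question for the boolean algebra ${\cal P}(\mu)/{\cal P}_\kappa(\mu)$ was studied by Larson and McKenney \cite{LM}, some of whose arguments we use in Section 5. For inaccessible $\mu$ this algebra can have non-trivial automorphisms, by Kellner and Shelah \cite{KS} when $\kappa=\mu$, and by Po\'or and Zhang \cite{PZ} for all $\kappa\le\mu$ simultaneously. We shall see that the groups behave similarly in the first situation, but not when $\kappa<\mu$.

Our notation follows \cite{ST}. Sets of size less than $\kappa$ are {\it small}, the others are {\it large}, and $=^*$, $\subseteq^*$ denote equality and inclusion up to a small set. Functions are identified with their graphs. Permutations and partial injections act on the right, $g^h=h^{-1}gh$, and $\overline g*\overline h$ is the entrywise product of two tuples. We write $[X]^{\le\kappa}$ for the set of subsets of $X$ of size at most $\kappa$. The only consequences of $V=L$ which we use are GCH and Jensen's principles $\square_\theta$.

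The argument runs as follows. In Section 2 we note that an isomorphism acts on partial injections as well as on sets, and we deal with the alternating group. In Section 3 we recover $\kappa$. For countable cofinality this is done by counting cycles. For uncountable cofinality we recognize the non-stationary ideal on $\cf(\kappa)$ from inside the group, and then use pcf theory to locate $\kappa$. In Section 4 we recover $\mu$ by an induction which can fail at only one kind of singular cardinal, and we construct isomorphisms at such cardinals from coherent families of bijections. Section 5 concerns automorphisms.

The results are these.

\begin{theorem}\label{A}
Suppose that $G_{\kappa_1\lambda_1\mu_1}\cong G_{\kappa_2\lambda_2\mu_2}$, where $\mu_1\le\mu_2$. Then $\kappa_1=\kappa_2$ and $\lambda_1=\lambda_2$; call these $\kappa$ and $\lambda$. Moreover $\mu_1=\mu_2$, unless $\lambda=\kappa^+$ and there is a cardinal $\nu$ with
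$$\cf(\nu)=\cf(\kappa)\quad\mbox{and}\quad\kappa<\nu\le\mu_1<\mu_2\le\nu^\kappa.$$
In particular the groups $S(\mu)/S_\kappa(\mu)$ are pairwise non-isomorphic.
\end{theorem}

\begin{theorem}\label{B}
(i) Assume $V=L$, and let $\kappa<\nu$ and $\cf(\nu)=\cf(\kappa)$. If $\kappa$ is regular then $G_{\kappa\kappa^+\nu}\cong G_{\kappa\kappa^+\nu^+}$. If $\kappa$ is singular, this holds in a generic extension which preserves cofinalities and adds no $\kappa$-sequences of ordinals.

(ii) If Chang's conjecture $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ holds, then $G_{\aleph_0\aleph_1\aleph_\omega}\not\cong G_{\aleph_0\aleph_1\aleph_{\omega+1}}$.
\end{theorem}

\begin{theorem}\label{C}
Let $\aleph_0<\kappa\le\mu$.

(i) If $\kappa<\mu$, or $\kappa$ is a successor, every automorphism of $S(\mu)/S_\kappa(\mu)$ is inner.

(ii) Suppose that $\kappa$ is a strong limit, $2^\kappa=\kappa^+$, and either $\kappa$ is regular or $\square_\kappa$ holds. Then the outer automorphism group of $S(\kappa)/S_\kappa(\kappa)$ has order $2^{\kappa^+}$.
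\end{theorem}

\begin{theorem}\label{D}
For uncountable $\lambda_1,\lambda_2$, the groups $S_{\lambda_1}(\mu_1)/A(\mu_1)$ and $S_{\lambda_2}(\mu_2)/A(\mu_2)$ are elementarily equivalent if and only if $G_{\aleph_0\lambda_1\mu_1}$ and $G_{\aleph_0\lambda_2\mu_2}$ are. The same holds for isomorphism.
\end{theorem}

\section{Interpreting partial injections and $S_\lambda(\mu)/A(\mu)$}

Let $G=G_{\kappa\lambda\mu}$. Let $B$ be the ring of subsets of $\mu$ of size less than $\lambda$, and $I$ the set of partial injections of $\mu$ of size less than $\lambda$, both taken modulo $=^*$. We quote the following from \cite[Lemma 3.8(ii)]{ST}.

\begin{fact}\label{disj}
There is a formula of the language of groups which, in every $G_{\kappa\lambda\mu}$, holds of the cosets of $f$ and $g$ exactly when $\supp f\cap\supp g$ is small.
\end{fact}

\begin{lemma}\label{int}
The sets $B$ and $I$ are interpretable in $G$, uniformly and without parameters, together with support, inclusion, domain, range, restriction, composition and inversion.
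\end{lemma}

\begin{proof}
Each member of $B$ is a support, and $\supp f\subseteq^*\supp g$ if and only if every support almost disjoint from $\supp g$ is almost disjoint from $\supp f$. The action of $G$ is given by $(\supp f)g=\supp f^g$. A restriction $g|A$ is coded by the pair $(g,A)$, and $g|A=^*h|A$ if and only if $A\cap\supp(gh^{-1})$ is small.

If $s$ is a partial injection with infinite domain $A$, split $A$ into two parts of size $|A|$. The restriction of $s$ to either part extends to a permutation of $A\cup As$. So the members of $I$ are exactly the unions $g_1|A_1\cup g_2|A_2$ for which $A_1\cap A_2$ and $A_1g_1\cap A_2g_2$ are small. The listed relations and operations can be expressed piece by piece.
\end{proof}

Thus an isomorphism $\Phi:G_{\kappa_1\lambda_1\mu_1}\to G_{\kappa_2\lambda_2\mu_2}$ acts on sets and partial injections, and preserves all this structure. We write $\Phi(A)$ and $\Phi(s)$ for representatives of the images.

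\begin{lemma}\label{card}
The map $|A|\mapsto|\Phi(A)|$, for large $A$, is an order isomorphism between the intervals of cardinals $[\kappa_1,\lambda_1)$ and $[\kappa_2,\lambda_2)$. If $\kappa_1=\kappa_2$ it is the identity, and $\lambda_1=\lambda_2$.
\end{lemma}

\begin{proof}
For large sets, $|A|\le|A'|$ if and only if some $s\in I$ has $\dom s=^*A$ and $\ran s\subseteq^*A'$. The second assertion holds because the intervals are well-ordered.
\end{proof}

We can now treat the alternating group. Its parity information is recovered by a form of the Eilenberg swindle.

\begin{theorem}\label{alt}
For uncountable $\lambda$, the group $\widetilde G=S_\lambda(\mu)/A(\mu)$ is interpretable in $G=G_{\aleph_0\lambda\mu}$, uniformly and without parameters.
\end{theorem}

\begin{proof}
By Ore \cite{Ore}, every permutation of an infinite set, and every even permutation of a finite set, is a commutator in the symmetric group of that set. So each element of $\widetilde G$ is a commutator. As $\widetilde G$ is a central extension of $G$, a commutator in $\widetilde G$ depends only on the images of its two entries in $G$. We therefore code elements of $\widetilde G$ by pairs from $G$.

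Let $w(\overline x)=[x_1,x_2][x_3,x_4][x_5,x_6][x_7,x_8]$. If $w(\overline a)=1$ in $G$ and $\overline f$ is a lift of $\overline a$ to $S_\lambda(\mu)$, then $w(\overline f)$ is finitary, and its parity $\varepsilon(\overline a)\in\mathbb Z/2\mathbb Z$ is independent of the lift. To define equality and multiplication of codes we have only to express $\varepsilon(\overline a)=0$ for such tuples with $a_7=a_8=1$.

When $\supp a\subseteq^*\dom s$, let $a^s\in G$ be $s^{-1}as$ extended by the identity. We claim that $\varepsilon(\overline a)=0$ if and only if there are $\overline b$ in $G$, and $s,t\in I$ with almost disjoint ranges, such that $\overline a^s$ and $\overline b^t$ are defined and
$$w(\overline b)=1,\qquad\overline b=\overline a^s*\overline b^t.$$
This condition is first order by Lemma \ref{int}.

Suppose that it holds. After finite alterations, $s$ and $t$ have disjoint ranges, and there are lifts $\overline f,\overline g$ of $\overline a,\overline b$ with supports inside $\dom s,\dom t$ respectively. Then $\overline f^s*\overline g^t$ lifts $\overline b$, and $w$ takes the value $w(\overline f)^sw(\overline g)^t$ on it. Hence $\varepsilon(\overline b)=\varepsilon(\overline a)+\varepsilon(\overline b)$.

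Conversely, if $\varepsilon(\overline a)=0$, then by a suitable choice of finitary $f_7,f_8$ we obtain a lift with $w(\overline f)=1$. Let $X$ be an infinite set of size less than $\lambda$ containing the supports of the $f_i$, and identify $X\times\omega$ with a subset of $\mu$. Let $\overline b$ act as $\overline f$ on each $X\times\{n\}$, and put $xs=(x,0)$ and $(x,n)t=(x,n+1)$.
\end{proof}

Since $G$ is the quotient of $\widetilde G$ by its centre, as is observed at the end of \cite{ST}, Theorem \ref{D} follows.

\section{Recovering $\kappa$ and $\lambda$}

Let ${\cal Q}_\kappa$ be the structure formed by the subsets and partial injections of a set $\Omega$ of size $\kappa$, modulo small sets. By Lemmas \ref{int} and \ref{card}, an isomorphism $G_{\kappa_1\lambda_1\mu_1}\to G_{\kappa_2\lambda_2\mu_2}$ yields one from ${\cal Q}_{\kappa_1}$ to ${\cal Q}_{\kappa_2}$. We shall show that ${\cal Q}_\kappa$ determines $\kappa$.

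It certainly determines $\sigma=\cf(\kappa)$. Joins and meets of fewer than $\sigma$ sets exist, and are given by unions and intersections. But $\sigma$ disjoint large sets have no join, since from any upper bound we may remove a large set which meets each of them in a small set.

\begin{lemma}\label{omega}
If $\kappa_1<\kappa_2$ have cofinality $\omega$, then ${\cal Q}_{\kappa_1}\not\cong{\cal Q}_{\kappa_2}$.
\end{lemma}

\begin{proof}
Suppose otherwise. Take $\kappa_1^+$ disjoint subsets of $\kappa_2$ of size $\kappa_2$, and let $R_\xi$ $(\xi<\kappa_1^+)$ be the corresponding almost disjoint large subsets of $\kappa_1$. Given partial injections $s_\xi$ of $R_\xi$ into itself, there is one partial injection $s$ of $\kappa_1$ with $s_\xi\subseteq^*s$ for all $\xi$, since we can form a disjoint union in $\kappa_2$ and transfer it back.

If $\kappa_1=\aleph_0$, let $s_\xi$ be the successor function of $R_\xi$. For each $\xi$ the forward $s$-orbit of some point is an infinite subset of $R_\xi$. Different $\xi$ need different points, which is impossible.

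If $\kappa_1>\aleph_0$, choose $s_\xi$ by recursion to consist of $\kappa_1$ disjoint infinite cycles, none having the same underlying set as a cycle used earlier. To do so, split $R_\xi$ into $\kappa_1$ sets of size $\kappa_1$ and place a cycle in each. There is room, because at most $\kappa_1$ cycles have been used and $\kappa_1^{\aleph_0}>\kappa_1$. Now $s$ contains a whole cycle of each $s_\xi$. So it has $\kappa_1^+$ different cycles, which is again impossible.
\end{proof}

From now on in this section $\sigma>\omega$. Let $\Sigma=\{\delta<\sigma:\cf(\delta)=\omega\}$. `For almost all $\delta$' will mean for all $\delta\in\Sigma$ outside a non-stationary set.

\begin{definition}
Let $(A_i)_{i<\sigma}$ be a sequence of subsets of $\Omega$, and let $U_\delta$ be the set of points lying in $A_i$ for infinitely many $i<\delta$.

(i) The sequence is {\em sparse} if $U_\delta$ is small for every $\delta<\sigma$.

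(ii) A set $Y$ is {\em null} if each $A_i$ can be altered on a small set so that every point of $Y$ lies in only finitely many of them.

(iii) $Z\preceq Y$ if there is a partial injection $s$ such that $Z\setminus\dom s$ is null, $\ran s\subseteq Y$, and a subset of $\dom s$ is null if and only if its image is.

(iv) ${\cal Q}_\kappa$ has {\em property $(D_\theta)$} if, for every sparse sequence, every $Y$, and all $Z_\xi\preceq Y$ $(\xi<\theta)$, there is $Z\preceq Y$ such that each $Z_\xi\setminus Z$ is null.
\end{definition}

The null sets form an ideal containing the small sets.

\begin{lemma}\label{inv}
Property $(D_\theta)$ is preserved by isomorphisms.
\end{lemma}

\begin{proof}
Each $U_\delta$ is built from the $A_i$ by unions and intersections of fewer than $\sigma$ sets, so sparseness is preserved. It remains to describe nullity in boolean terms. We claim that $Y$ is null if and only if $Y=^*\bigcup_{n<\omega}Y_n$, where $Y_n$ has small intersection with $\bigcap_{i\in F}A_i$ whenever $|F|=n+1$.

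If $Y$ is null, let $Y_n$ consist of its points lying in at most $n$ of the altered sets. Conversely, given the $Y_n$, remove from $A_i$ the set $Y\setminus\bigcup_nY_n$, and all the sets $Y_n\cap A_i\cap\bigcap_{j\in F}A_j$ with $n<\omega$, $F\subseteq i$ and $|F|=n$. These are fewer than $\sigma$ small sets. Afterwards each point of $Y_n$ lies in at most $n$ of the $A_i$.
\end{proof}

Fix a sparse sequence. If $y$ lies in infinitely many $A_i$, let $\delta(y)\in\Sigma$ be the least $\delta$ with $y\in U_\delta$. Let $V_\delta=\{y:\delta(y)=\delta\}$, a small set. For singular $\kappa$ fix also a continuous increasing sequence of cardinals $(\kappa_i)_{i<\sigma}$ with limit $\kappa$ and $\kappa_0>\sigma$. For any small sets $E_i$ $(i<\sigma)$ we have
\begin{equation}\label{club}
\Big|\bigcup_{i<\delta}E_i\Big|\le\kappa_\delta\quad\mbox{for almost all }\delta.
\end{equation}

\begin{lemma}\label{null}
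Let $\kappa$ be singular.

(i) $Y$ is null if and only if $|Y\cap V_\delta|\le\kappa_\delta$ for almost all $\delta$.

(ii) $Z\preceq Y$ if and only if $|Z\cap V_\delta|\le|Y\cap V_\delta|+\kappa_\delta$ for almost all $\delta$.
\end{lemma}

\begin{proof}
(i) If alterations on the sets $E_i$ show that $Y$ is null, then $Y\cap V_\delta\subseteq\bigcup_{i<\delta}E_i$, and (\ref{club}) applies.

Conversely let the inequality hold on $C\cap\Sigma$, where $C$ is closed unbounded. For $y\in Y\cap V_\delta$ we define $r(y)<\delta$. If $\delta\notin C$ let $r(y)=\sup(C\cap\delta)$. If $\delta\in C$, inject $Y\cap V_\delta$ into $\kappa_\delta$, and let $r(y)$ be the least $i$ such that the image of $y$ lies in $\kappa_i$. The set $E_i=\{y:r(y)\le i\}$ has size at most $|U_c|+\sigma\cdot\kappa_i$, where $c$ is the first member of $C$ above $i$. Remove this small set from $A_i$. Then $y\in Y\cap V_\delta$ remains only in sets $A_i$ with $i<r(y)<\delta(y)$, and so in only finitely many.

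(ii) If the inequality holds, take for $s$ a union of injections $Z\cap V_\delta\to Y\cap V_\delta$, one for each $\delta$ for which there is one. This works by (i).

Conversely let $s$ witness $Z\preceq Y$. The complement of $\bigcup_\delta V_\delta$ is null, so after discarding a null set we may suppose that $\delta(y)$ and $\delta(ys)$ are defined for all $y\in\dom s$. The set $\{y:\delta(ys)<\delta(y)\}$ meets $V_\delta$ in at most $|\bigcup_{\gamma<\delta}V_\gamma|$ points, so it is null by (\ref{club}) and (i). The same argument for $s^{-1}$ shows that $\{y:\delta(ys)>\delta(y)\}$ has null image, and hence is null. So outside a null set $s$ maps each $Z\cap V_\delta$ into $Y\cap V_\delta$, and (i) gives the result.
\end{proof}

We use the following theorem of Shelah; see \cite[Theorems 2.15 and 2.21]{AM}. An {\it exact upper bound} of a $<_J$-increasing sequence is an upper bound $g$ such that the sequence is cofinal among the functions $<_Jg$.

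\begin{fact}\label{eub}
Let $(\lambda_\delta)_{\delta\in\Sigma}$ be increasing regular cardinals with singular limit $\kappa>|\Sigma|$, and let $J$ be a proper ideal on $\Sigma$ containing the bounded sets. Suppose that $\theta>\kappa$ is regular, and that every subset of $\prod\lambda_\delta$ of size less than $\theta$ is bounded modulo $J$. Then the product contains a $<_J$-increasing sequence of length $\theta$ with an exact upper bound $g$ such that $\{\delta:\cf(g(\delta))<\rho\}\in J$ for every $\rho<\kappa$.
\end{fact}

The next lemma is a standard consequence, whose proof we include.

\begin{lemma}\label{pcf}
For singular $\kappa$, some subset of $\prod_{\delta\in\Sigma}\kappa_\delta^{++}$ of size at most $\kappa^{++}$ is unbounded modulo the non-stationary ideal $J$.
\end{lemma}

\begin{proof}
If not, Fact \ref{eub} applies both to $\theta=\kappa^+$ and to $\theta=\kappa^{++}$. In each case the sequence is bounded in the product, so $g(\delta)<\kappa_\delta^{++}$ for almost all $\delta$. By Fodor's lemma and continuity, $\cf(g(\delta))\ge\kappa_\delta$ for almost all $\delta$. Since $\kappa_\delta$ is singular for $\delta\in\Sigma$, it follows that $\cf(g(\delta))=\kappa_\delta^+$ for almost all $\delta$. Thus $\prod\kappa_\delta^+/J$ has true cofinality $\theta$. This cannot hold for two different $\theta$.
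\end{proof}

\begin{lemma}\label{Dtheta}
If $\kappa$ is singular, ${\cal Q}_\kappa$ has $(D_\theta)$ for all $\theta<\kappa$, but does not have $(D_{\kappa^{++}})$. If $\kappa$ is regular, ${\cal Q}_\kappa$ does not have $(D_2)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be singular, $\theta<\kappa$, and $Z_\xi\preceq Y$ for $\xi<\theta$. By removing a null set from each $Z_\xi$ we can make the inequality of Lemma \ref{null}(ii) hold for all $\delta$. Their union then satisfies it whenever $\kappa_\delta\ge\theta$. This proves $(D_\theta)$.

For the failures, choose for each $\delta\in\Sigma$ a cofinal set $L_\delta\subseteq\delta$ of type $\omega$. Any partition of $\Omega$ into small sets $V_\delta$ $(\delta\in\Sigma)$ arises from a sparse sequence, namely $A_i=\bigcup\{V_\delta:i\in L_\delta\}$.

For singular $\kappa$ take $V_\delta=\{\delta\}\times\kappa_\delta^{++}$ and $Y=\bigcup_\delta\{\delta\}\times\kappa_\delta^+$. For $f$ in the unbounded family of Lemma \ref{pcf}, let $Z_f=\bigcup_\delta\{\delta\}\times(f(\delta)+\kappa_\delta^+)$, using ordinal addition. Then $Z_f\preceq Y$. If $Z\preceq Y$, there is $g\in\prod\kappa_\delta^{++}$ with $Z\cap V_\delta\subseteq\{\delta\}\times g(\delta)$ for almost all $\delta$. If also $Z_f\setminus Z$ is null, then $f(\delta)<g(\delta)$ for almost all $\delta$. So no $Z$ serves for every $f$.

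For $\kappa=\sigma$ take $V_\delta=\{\delta\}\times2$. For small sets $E_i$ we now have $\bigcup_{i<\delta}E_i\subseteq\delta\times2$ for almost all $\delta$. So a null set misses almost every $V_\delta$, and the converse follows by using $r(y)=\sup(C\cap\delta(y))$ as in Lemma \ref{null}(i). By Fodor's lemma, an injection decreases $\delta(y)$ only on a null set. Applying this to $s$ and $s^{-1}$, we see that $Z\preceq\Sigma\times\{0\}$ implies $|Z\cap V_\delta|\le1$ for almost all $\delta$. Thus $Y=Z_0=\Sigma\times\{0\}$ and $Z_1=\Sigma\times\{1\}$ violate $(D_2)$.
\end{proof}

\begin{theorem}\label{kappa}
If $G_{\kappa_1\lambda_1\mu_1}\cong G_{\kappa_2\lambda_2\mu_2}$ then $\kappa_1=\kappa_2$ and $\lambda_1=\lambda_2$.
\end{theorem}

\begin{proof}
Suppose that $\kappa_1<\kappa_2$. Their cofinalities are equal, and are uncountable by Lemma \ref{omega}. So $\kappa_2$ is singular, and $\theta=\kappa_1^{++}<\kappa_2$. By Lemma \ref{Dtheta}, $(D_\theta)$ holds in ${\cal Q}_{\kappa_2}$ and fails in ${\cal Q}_{\kappa_1}$, contrary to Lemma \ref{inv}. Hence $\kappa_1=\kappa_2$, and Lemma \ref{card} gives $\lambda_1=\lambda_2$.
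\end{proof}

\section{Recovering $\mu$, and the case $\lambda=\kappa^+$}

The following completes the proof of Theorem \ref{A}.

\begin{theorem}\label{mu}
Let $\Phi:G_{\kappa\lambda\mu_1}\to G_{\kappa\lambda\mu_2}$ be an isomorphism, with $\mu_1<\mu_2$. Then $\lambda=\kappa^+$, and $\kappa<\nu\le\mu_1<\mu_2\le\nu^\kappa$ for some $\nu$ with $\cf(\nu)=\cf(\kappa)$.
\end{theorem}

\begin{proof}
Say that $M\subseteq\mu_1$ is {\it confined} by $M^*\subseteq\mu_2$ if $|M^*|\le\mu_1$ and $\Phi(A)\subseteq^*M^*$ for all $A\subseteq M$ of size less than $\lambda$. By Lemma \ref{card} sets of size less than $\lambda$ are confined. But $\mu_1$ is not, since $\Phi$ is onto. Let $M$ be an unconfined set of least size $\nu$, so that $\kappa<\lambda\le\nu\le\mu_1$. Write $M$ as an increasing union of sets $M_i$ $(i<\cf(\nu))$ of smaller size. Taking a union, we find one set $M^*$ confining them all.

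Suppose that $A\subseteq M$ is large and that $\Phi(A)$ misses $M^*$. Then each $A\cap M_i$ is small. A large set which is the union of an increasing chain of small sets, of regular length, must have size $\kappa$, and the length must be $\cf(\kappa)$. Hence
\begin{equation}\label{thin}
|A|=\kappa\quad\mbox{and}\quad\cf(\nu)=\cf(\kappa).
\end{equation}
As $M$ is unconfined, we may recursively choose sets $A_\xi\subseteq M$ $(\xi<\kappa^+)$ of size $\kappa$ whose images $\Phi(A_\xi)$ are disjoint from each other and from $M^*$. In particular $\cf(\nu)=\cf(\kappa)$. If $\lambda>\kappa^+$, then $\Phi(\bigcup A_\xi)$ is defined, and has $\kappa^+$ points outside $M^*$. The preimage of this set of points contradicts (\ref{thin}). So $\lambda=\kappa^+$.

The union of the sets $\Phi(A)$ for $A\in[M]^{\le\kappa}$ has size at most $\nu^\kappa$, so $\nu^\kappa>\mu_1$. The same union formed for $\mu_1$ contains all but a small part of $\mu_2$, so $\mu_2\le\mu_1^\kappa\le\nu^\kappa$.
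\end{proof}

We now show that the exceptional case occurs. The sets in the next statement are the balls $\{\alpha<\beta:\rho(\alpha,\beta)\le\zeta_n\}$ of Todorcevic's subadditive function $\rho:[\theta^+]^2\to\theta$, where the $\zeta_n$ increase to $\theta$. See \cite[Chapter 7 and Section 9.1]{Tod}, and also the appendix of \cite{Cum}.

\begin{fact}\label{rho}
Suppose that $\theta$ is regular or that $\square_\theta$ holds. Then there are sets $D_n(\beta)$, for $n<\cf(\theta)$ and $\beta<\theta^+$, each of size less than $\theta$, which increase with $n$ and have union $\beta$, and such that $D_n(\alpha)=D_n(\beta)\cap\alpha$ whenever $\alpha\in D_n(\beta)$.
\end{fact}

\begin{definition}\label{coh}
Let $\sigma=\cf(\kappa)$. A {\em coherent system} on a set $M$ is a family of functions $e_A:A\to\sigma$ $(A\in[M]^{\le\kappa})$ such that $\{x:e_A(x)\le n\}$ is small for every $n<\sigma$, and any two $e_A,e_{A'}$ agree on all but a small part of $A\cap A'$.
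\end{definition}

\begin{theorem}\label{exotic}
Suppose that $\kappa<\nu$, $\cf(\nu)=\cf(\kappa)=\sigma$, $\square_\nu$ holds, and there is a coherent system on $\nu^+$. Then $G_{\kappa\kappa^+\nu^+}\cong G_{\kappa\kappa^+\nu}$.
\end{theorem}

\begin{proof}
Let $X=\nu^+$ and $Y=\sigma\times\nu$, regarded as disjoint. Below, $A,A'$ range over $[X]^{\le\kappa}$ and $C,C'$ over $[Y]^{\le\kappa}$. Apply Fact \ref{rho} to $\nu$, and let $d(\xi,\beta)$ be the least $n$ with $\xi\in D_n(\beta)$. We use Todorcevic's scale $n\mapsto\otp D_n(\xi)$. For each fixed $\beta$,
\begin{equation}\label{inj}
(n,\xi)\mapsto(n,\otp D_n(\xi))\in Y\quad\mbox{is 1--1 on }\{(n,\xi):\xi\in D_n(\beta)\},
\end{equation}
because $\otp D_n(\xi)$ is the position of $\xi$ in $D_n(\beta)$. Given $A$, choose $\beta<\nu^+$ with $A\subseteq\beta$, and define an injection $F_A:A\to Y$ by
$$F_A(\xi)=(n,\otp D_n(\xi)),\quad\mbox{where }n=\max(e_A(\xi),d(\xi,\beta)).$$
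Replacing $\beta$ by $\beta'>\beta$ does not change $n$ when $e_A(\xi)\ge d(\beta,\beta')$, and so changes $F_A$ only on a small set. It follows that $F_A\subseteq^*F_{A'}$ whenever $A\subseteq A'$.

We claim that for each $C$ there is $A$ such that
\begin{equation}\label{proper}
C\cap\ran F_{A'}\mbox{ is small for every $A'$ disjoint from $A$.}
\end{equation}
Otherwise there are $\kappa^+$ disjoint sets $A_j$ with $C\cap\ran F_{A_j}$ large. They all lie below one $\beta<\nu^+$, which we may use to compute every $F_{A_j}$. The ranges are then disjoint by (\ref{inj}), contrary to $|C|\le\kappa$.

Fix injections $u,v:X\to X$ whose ranges partition $X$. Call $(A,C)$ {\it closed} if $A=u[A]\cup v[A]$, $\ran F_A\subseteq C$, and (\ref{proper}) holds. Any pair lies inside a closed one. For we can enlarge $A$ to satisfy (\ref{proper}), close it under $u,v$ and their inverses, and then add $\ran F_A$ to $C$. The last step preserves (\ref{proper}), since $F_{A\cup A'}$ is 1--1 and almost extends both $F_A$ and $F_{A'}$.

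For a closed pair define a bijection $T_{AC}:A\cup C\to C$ by
$$x\mapsto F_A(u(x)),\qquad F_A(x)\mapsto F_A(v(x))\qquad(x\in A),$$
with the other points of $C$ fixed. If $(A',C')$ is a larger closed pair then $T_{AC}\subseteq^*T_{A'C'}$. On $A\cup\ran F_A$ this follows from $F_A\subseteq^*F_{A'}$. On $C\setminus\ran F_A$ it holds because this set is almost disjoint from $\ran F_{A'}$, by (\ref{proper}).

Now the groups $G_{\kappa\kappa^+\nu^+}$ and $G_{\kappa\kappa^+\nu}$, formed on $X\cup Y$ and on $Y$, are the directed unions of the images of ${\rm Sym}(A\cup C)$ and of ${\rm Sym}(C)$ respectively. Conjugation by the $T_{AC}$ gives compatible isomorphisms between these images, and their union is the required isomorphism.
\end{proof}

For $\kappa=\aleph_0$ the next lemma is due to Koszmider \cite{Kosz}. Our proof uses Davies' induction on finite unions of models \cite{Davies}, and its first half is an argument of the kind used for the weak Freese--Nation property in \cite{FS}.

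\begin{lemma}\label{L}
If $V=L$ and $\kappa$ is regular, there is a coherent system on every set $M$.
\end{lemma}

\begin{proof}
Fix a sufficiently large regular $\chi$. A {\it model} is an elementary submodel of $H(\chi)$ having $M$ and all ordinals $\le\kappa$ as elements. Fix a model $N$ and $A\in[M]^{\le\kappa}$. For $Y\in N$ with $Y\subseteq M$ let
$${\cal T}(Y)=\{A\cap X:X\in N\cap[Y]^{\le\kappa}\}.$$
We first show, by induction on $\theta=|Y|$, that ${\cal T}(Y)$ has a {\it base}, meaning a subfamily of size at most $\kappa$ such that each member of ${\cal T}(Y)$ is covered by fewer than $\kappa$ members of the subfamily.

If $\theta\le\kappa$ take $\{A\cap Y\}$. Otherwise choose in $N$ an increasing sequence $(Y_i)_{i<\cf(\theta)}$ of sets of size less than $\theta$ with union $Y$. If $\cf(\theta)<\kappa$, take the union of bases for the ${\cal T}(Y_i)$.

In the remaining cases we find at most $\kappa$ well-ordered chains of sets $Y'\in N$, with $Y'\subseteq Y$ and $|Y'|<\theta$, such that ${\cal T}(Y)$ is the union of the ${\cal T}(Y')$. This suffices, since $A\cap Y'$ determines ${\cal T}(Y')$ and takes at most $\kappa$ values along each chain. If $\cf(\theta)>\kappa$, use the single chain $\{Y_i:i\in N\}$. If $\cf(\theta)=\kappa$, choose in $N$ an enumeration $(X_\xi)_{\xi<\theta^+}$ of $[Y]^{\le\kappa}$, and a system as in Fact \ref{rho}. Since $2^\kappa\le\theta$, there is a limit $\delta<\theta^+$ such that each member of ${\cal T}(Y)$ is $A\cap X_\xi$ for some $\xi\in N\cap\delta$. For each $n<\kappa$ use the chain
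$$\Big\{\bigcup_{\xi\in D_n(\beta)}X_\xi:\beta\in N\cap D_n(\delta)\Big\}.$$
Any $\xi\in N\cap\delta$ is accounted for by $\beta=\xi+1$ and an $n$ with $\xi,\xi+1\in D_n(\delta)$. This completes the first induction.

Now suppose that functions $e_X$ satisfying the requirements of Definition \ref{coh} are given for the sets $X\in[M]^{\le\kappa}$ in a finite union $N_1\cup\dots\cup N_m$ of models. We show by induction on $|N|$, for all $m$ at once, that the family extends to the sets in any further model $N$. The case $m=0$, $N=H(\chi)$ is the lemma.

If $|N|>\kappa$, write $N$ as the union of a continuous chain of smaller models $N^i$, and extend to these in turn. At the step to $N^{i+1}$ use the list $N_1,\dots,N_m,N^i$.

If $|N|=\kappa$, let $A=N\cap M$, which contains every $X\in N\cap[M]^{\le\kappa}$ as a subset. By the first part there are old sets $X_i$, indexed by an ordinal at most $\kappa$, such that the trace on $A$ of any old set is covered by fewer than $\kappa$ of them. For $x\in A\cap\bigcup X_i$ put $e(x)=\max(i,e_{X_i}(x))$, where $i$ is least with $x\in X_i$. On the rest of $A$ let $e$ be any injection into $\kappa$. By regularity each $\{x:e(x)\le n\}$ is small, and $e$ almost agrees with each $e_{X_j}$ on $A\cap X_j$. Hence it almost agrees with every old $e_X$ on $A\cap X$. For new $X$ put $e_X=e|X$.
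\end{proof}

\begin{lemma}\label{force}
Let $\kappa$ be singular, with $2^\kappa=\kappa^+$. A coherent system on any given set $M$ can be added by a forcing which preserves cofinalities and adds no $\kappa$-sequences of ordinals.
\end{lemma}

\begin{proof}
Let $(\kappa_n)_{n<\sigma}$ be infinite cardinals increasing to $\kappa$. A condition is a function $p$ from a member of $[M]^{\le\kappa}$ to $\sigma$ such that
\begin{equation}\label{bound}
|\{x:p(x)\le n\}|\le\kappa_n
\end{equation}
for all sufficiently large $n$. Let $q\le p$ if $\dom q\supseteq\dom p$ and, for some $m<\sigma$, $\max(q,m)=\max(p,m)$ on $\dom p$. In this case $p\subseteq^*q$. The domain of a condition can be extended to include any given $A\in[M]^{\le\kappa}$. So restrictions of members of a generic filter form a coherent system, provided that no new sets $A$ are added. Conditions which agree on their common domain are compatible, so the $\Delta$-system lemma gives the $\kappa^{++}$-chain condition.

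It remains to see that $\kappa$ dense open sets have dense intersection. Since $\kappa$ is singular, it is enough to treat $\rho<\kappa$ of them. Given $p_0$, choose $m$ such that $\kappa_m\ge\rho$ and $p_0$ satisfies (\ref{bound}) for all $n\ge m$. We build a $\subseteq$-increasing sequence $(p_i)_{i\le\rho}$ with this same property, taking unions at limits. Given $p_i$, choose $q\le p_i$ in the $i$th dense set. Take $m'\ge m$ which witnesses $q\le p_i$ and from which on $q$ satisfies (\ref{bound}). Extend $p_i$ to $p_{i+1}$ by giving it the values $\max(q,m')$ on the rest of $\dom q$. Then $p_{i+1}\le q$, and (\ref{bound}) still holds for all $n\ge m$. So $p_\rho$ lies in all the given sets.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}}\hspace{.1in} Part (i) follows from Theorem \ref{exotic} and Lemmas \ref{L} and \ref{force}, as a forcing which preserves cardinals preserves $\square_\nu$.

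For (ii), let $\Phi$ be an isomorphism from $G_{\aleph_0\aleph_1\aleph_{\omega+1}}$ to $G_{\aleph_0\aleph_1\aleph_\omega}$, and let $A_\xi$ $(\xi<\aleph_{\omega+1})$ be disjoint countably infinite subsets of $\aleph_{\omega+1}$. Apply Chang's conjecture to a structure with functions enumerating the sets $\Phi(A_\xi)$. We obtain a countable $C\subseteq\aleph_\omega$ containing $\Phi(A_\xi)$ for uncountably many $\xi$. The countable set $\Phi^{-1}(C)$ then meets uncountably many of the $A_\xi$, which is absurd. \hfill$\Box$

\medskip
The hypothesis of (ii) is consistent relative to large cardinals \cite{LMS}.

\section{Automorphisms in the case $\lambda=\mu^+$, and conclusions}

In this section $\kappa$ is uncountable. In the first four lemmas $\Phi$ is an automorphism of $G=S(\mu)/S_\kappa(\mu)$, and $\Omega$ is the underlying set, which we may identify with any set of size $\mu$.

\begin{lemma}\label{triv}
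Suppose that there are $D\subseteq\Omega$ of size $\mu$, and a partial function $p:\Omega\to D$, such that $\Phi(Z)=^*p^{-1}[Z]$ for all $Z\subseteq D$. Then $\Phi$ is inner.
\end{lemma}

\begin{proof}
If $s:\Omega\to D$ is a bijection then $\Phi(Z)=^*\Phi(Zs)\Phi(s)^{-1}$, so we may assume that $D=\Omega$. We now argue as in \cite[Section 2]{LM}. The domain and range of $p$ have small complements. If $p$ were constant on each of $\kappa$ disjoint pairs, a set consisting of one point from each pair would not be almost equal to any $p^{-1}[Z]$. So $p$ restricts to a bijection between sets with small complements. As $\kappa$ is uncountable, deleting a further small set makes these complements equal in size. Thus $p$ almost agrees with a permutation.

After composing with an inner automorphism, we may therefore suppose that $\Phi$ fixes $B$ pointwise. Then $g$ and $\Phi(g)$ act alike on $B$. This action is faithful, since a permutation with large support moves some large set off itself. So $\Phi$ is the identity.
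\end{proof}

The function $\pi$ in the next proof is the one used for boolean algebras in \cite[Section 3]{LM}. Partial injections take the place of the hypothesis of local triviality made there.

\begin{lemma}\label{types}
If $\mu\le2^\rho$ for some $\rho<\cf(\kappa)$, then $\Phi$ is inner.
\end{lemma}

\begin{proof}
Let $\Omega=T\times\mu$, where $T\subseteq{\cal P}(\rho)$ has size $\mu$, and call the sets $\{x\}\times\mu$ {\it rows}. For $i<\rho$ let $A_i=\{(x,\xi):i\in x\}$, and put $\pi(y)=\{i:y\in\Phi(A_i)\}$. As $\Phi$ preserves intersections of $\rho$ sets, $\Phi(\{x\}\times\mu)=^*\pi^{-1}(x)$ for $x\in T$.

Let $Z\subseteq T$, $W=\Phi(Z\times\mu)$ and $W_0=W\cap\pi^{-1}[Z]$. Then $\Phi^{-1}(W_0)$ almost contains each row of $Z\times\mu$. So there is an injection $s:Z\times\mu\to\Phi^{-1}(W_0)$ which keeps every point in its row. Outside a small set, $\Phi(s)$ maps $W$ into $W_0$ and preserves membership in all the $\Phi(A_i)$, and so preserves $\pi$. Therefore $W\subseteq^*\pi^{-1}[Z]$. Applying this also to $T\setminus Z$ gives $W=^*\pi^{-1}[Z]$. Now use Lemma \ref{triv}, with $D=T\times\{0\}$ and $p(y)=(\pi(y),0)$ on $\Phi(D)\cap\pi^{-1}[T]$.
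\end{proof}

By Lemma \ref{card}, for $\kappa\le\theta<\mu$ the automorphism $\Phi$ induces an automorphism $\Phi_\theta$ of $S(\mu)/S_{\theta^+}(\mu)$. Its action on sets is that of $\Phi$, read modulo sets of size at most $\theta$.

\begin{lemma}\label{orbits}
If $\theta=\kappa^+<\mu$ then $\Phi_\theta$ is inner.
\end{lemma}

\begin{proof}
Let a group $H$ of order $\theta$ act on $\Omega=\mu\times H$ by right multiplication. Choose permutations representing the $\Phi(h)$ for $h\in H$, and let $H'$ be the group they generate. Any two of these permutations agree only on a small set. So all but at most $\theta$ points lie in $H'$-orbits of size exactly $\theta$.

Let $O$ be such an orbit, and let $Y=\Phi^{-1}(O)$. Then $Yh=^*Y$ for all $h\in H$. Fix $Y_0\subseteq Y$ of size $\kappa$. For each $h$ some $y\in Y_0$ has $yh\in Y$, and one $y$ must serve for $\theta$ values of $h$. So $Y$ has large intersection with some $\{x\}\times H$. Choose such an $x$, and let $\pi$ take the constant value $x$ on $O$.

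Let $Z\subseteq\mu$ and $W=\Phi(Z\times H)$. Since $W$ is almost invariant under each generator of $H'$, all but at most $\theta$ orbits lie inside $W$ or outside it. An orbit on which $\pi=x$ has large intersection with $\Phi(\{x\}\times H)$. So it meets $W$ if $x\in Z$, and meets the complement of $W$ if $x\notin Z$. Hence $W$ and $\pi^{-1}[Z]$ differ in at most $\theta$ points. Lemma \ref{triv} now applies to $\Phi_\theta$, with $D=\mu\times\{1\}$, as in the previous proof.
\end{proof}

The next argument, apart from the appeal to Lemma \ref{triv}, is from \cite[Section 3]{LM}.

\begin{lemma}\label{down}
If $\kappa\le\theta<\mu$ and $\Phi_\theta$ is inner, then $\Phi$ is inner.
\end{lemma}

\begin{proof}
We may suppose that $\Phi_\theta$ is the identity. If $\Phi$ is not inner, then by Lemma \ref{triv} the complement of any set of size at most $\theta$ contains some $A$ with $\Phi(A)\ne^*A$. One of $A\setminus\Phi(A)$ and $A\setminus\Phi^{-1}(A)$ is large, and it is almost disjoint from its own image. We may shrink it to have size $\kappa$.

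Repeat this $\theta^+$ times, at each stage avoiding $E\cup\Phi^{-1}(E)$, where $E$ is the union of the earlier sets and their images. We obtain large sets $A_\xi$ and $\Phi(A_\xi)$ $(\xi<\theta^+)$, all pairwise disjoint. Then $\Phi(\bigcup A_\xi)$ meets each $\Phi(A_\xi)$, and so has $\theta^+$ points outside $\bigcup A_\xi$. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C}}\hspace{.1in} (i) If $\mu=\kappa=\rho^+$, use Lemma \ref{types}. If $\mu=\kappa^+$, that lemma shows that $\Phi_\kappa$ is inner. If $\mu>\kappa^+$, Lemma \ref{orbits} shows that $\Phi_{\kappa^+}$ is inner. In the last two cases Lemma \ref{down} finishes the proof.

(ii) We construct automorphisms as limits of $\kappa^+$ inner ones. Let $\sigma=\cf(\kappa)$, and let $(\kappa_n)_{n<\sigma}$ be infinite cardinals increasing to $\kappa$. Apply Fact \ref{rho} to $\kappa$, and enumerate $S(\kappa)$ as $\{g_\xi:\xi<\kappa^+\}$. Given $X\subseteq\kappa^+$, let
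$$P_\beta=\{(\xi,n):n<\sigma,\ \xi\in X\cap D_n(\beta)\}.$$
At stage $\xi<\kappa^+$ we define, in this order, a permutation $h_\xi$, involutions $c_{\xi n}$ $(n<\sigma)$ with supports of size $\kappa_n$, and a permutation $w_\xi$. The choices are made to depend only on $X\cap\xi$. We require that, for every $\eta\in D_n(\xi)\cup\{\xi\}$,
\begin{itemize}
\item[(a)] $c_{\xi n}$ and $c_{\eta m}$ have disjoint supports if $m\le n$ and $(\eta,m)\ne(\xi,n)$;
\item[(b)] $c_{\xi n}$ commutes with $g_\eta$ and $h_\eta$, and with $w_\zeta$ if $\eta=\zeta+1$.
\end{itemize}

To find $c_{\xi n}$, take $\rho$ with $\kappa_n\le\rho<\kappa$ which bounds both the number of points excluded by (a) and the number of permutations listed in (b). The orbits of the group generated by these permutations have size at most $\rho$, and fall into at most $2^\rho<\kappa$ isomorphism types of action. Some type therefore occurs more than $\rho$ times. Choose $\kappa_n$ disjoint pairs of orbits of this type which avoid the excluded points, and let $c_{\xi n}$ interchange each pair by an isomorphism. The disjoint product $c_\xi=\prod_nc_{\xi n}$ has large support. Choose $w_\xi$ not to commute with it modulo $S_\kappa(\kappa)$.

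We next define $h_\beta$, as an infinite product of the $c_{\xi n}$ with $(\xi,n)\in P_\beta$. Suppose that two different factors $c_{\eta m}$ and $c_{\xi n}$, with $m\le n$, have overlapping supports. Both $\xi$ and $\eta$ lie in $D_n(\beta)$, so (a) forces $\xi<\eta$, and by symmetry $m\ne n$. Thus on overlapping factors the order of increasing $n$ is the order of decreasing $\xi$. For finite $F\subseteq P_\beta$ let $c(F)$ be the product of the corresponding factors, taken in either of these orders.

Let $P\subseteq P_\beta$ and $y\in\kappa$. Apply to $y$ the factor from $P$ with least $n$ which moves it, then the first factor with greater $n$ which moves the result, and so on. Consecutive factors overlap, so their indices $\xi$ decrease, and the process stops. The final point is $yc(F)$ for every finite $F\subseteq P$ containing the factors used. The same reasoning applies to $c(F)^{-1}$, with $\xi$ increasing and $n$ decreasing. So the $c(F)$ converge pointwise to a permutation $c(P)$. It commutes with anything that commutes with all its factors. Also $c(P)=c(Q)c(P\setminus Q)$ when $Q\subseteq P$ is defined by a condition $n<n_0$ or $\xi\ge\alpha$, since this is true of the finite products. Put $h_\beta=c(P_\beta)$. This completes the recursion.

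Let $\alpha<\beta$, say $\alpha\in D_{n_0}(\beta)$. Omitting the factors with $n<n_0$ alters $h_\alpha$ and $h_\beta$ only on small sets. For $n\ge n_0$, the pairs $(\xi,n)\in P_\beta$ with $\xi<\alpha$ are just those in $P_\alpha$, and the others satisfy $\alpha\in D_n(\xi)\cup\{\xi\}$. So by (b),
$$h_\beta=^*uh_\alpha,\quad\mbox{where $u$ commutes with $g_\alpha$ and $h_\alpha$, and with $w_\zeta$ if $\alpha=\zeta+1$.}$$
Hence for each $g$ the coset of $g^{h_\beta}$ is eventually constant as $\beta$ increases. This defines an injective endomorphism $\Phi_X$ of $S(\kappa)/S_\kappa(\kappa)$. It is onto, since it takes $h_\alpha g_\alpha h_\alpha^{-1}$ to $g_\alpha$.

Finally, $h_{\xi+1}=^*c_\xi h_\xi$ if $\xi\in X$, and $h_{\xi+1}=^*h_\xi$ otherwise. So if $X$ and $X'$ first differ at $\xi$, then $\Phi_X$ and $\Phi_{X'}$ differ at $w_\xi$. We have found $2^{\kappa^+}$ automorphisms of a group of order $\kappa^+$, and the result follows. \hfill$\Box$

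\bigskip
\noindent{\bf Conclusions}

\smallskip
Under GCH the cardinal $\nu^\kappa$ in Theorem \ref{A} is $\nu^+$. So in the constructible universe our results take the following form.

\begin{corollary}
Assume $V=L$.

(i) For regular $\kappa$, $G_{\kappa\lambda\mu}\cong G_{\kappa'\lambda'\mu'}$ if and only if $\kappa=\kappa'$, $\lambda=\lambda'$, and either $\mu=\mu'$, or $\lambda=\kappa^+$ and $\{\mu,\mu'\}=\{\nu,\nu^+\}$ for some $\nu>\kappa$ with $\cf(\nu)=\cf(\kappa)$. For singular $\kappa$ the same condition is necessary.

(ii) All automorphisms of $S(\mu)/S_\kappa(\mu)$ are inner if and only if $\kappa$ is uncountable and either $\kappa<\mu$ or $\kappa$ is a successor.
\end{corollary}

Here the case $\kappa=\aleph_0$ of (ii) is that of \cite{ACM,Truss}.

Two matters are not settled. For singular $\kappa$ we obtained the exceptional isomorphisms by forcing, and we do not know whether they exist in $L$ itself. By Theorem \ref{exotic} it would be enough to prove Lemma \ref{L} for such $\kappa$. Also, without the hypotheses of Theorem \ref{C}(ii), we have not determined whether $S(\kappa)/S_\kappa(\kappa)$ has outer automorphisms for those limit cardinals $\kappa$ to which Lemma \ref{types} does not apply.

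\begin{thebibliography}{99}
\bibitem{AM} U. Abraham and M. Magidor, Cardinal arithmetic, in {\it Handbook of Set Theory}, Springer, 2010, 1149--1227.
\bibitem{ACM} J. L. Alperin, J. Covington and D. Macpherson, Automorphisms of quotients of symmetric groups, in {\it Ordered Groups and Infinite Permutation Groups}, Kluwer, 1996, 231--247.
\bibitem{Cum} J. Cummings, Squares, scales and lines, arXiv:2509.16755.
\bibitem{Davies} R. O. Davies, Covering the plane with denumerably many curves, {\it J. London Math. Soc.} 38 (1963), 433--438.
\bibitem{FS} S. Fuchino and L. Soukup, More set-theory around the weak Freese--Nation property, {\it Fund. Math.} 154 (1997), 159--176.
\bibitem{KS} J. Kellner and S. Shelah, Nowhere trivial automorphisms of $P(\lambda)/[\lambda]^{<\lambda}$, for $\lambda$ inaccessible, arXiv:2411.11577.
\bibitem{Kosz} P. Koszmider, On coherent families of finite-to-one functions, {\it J. Symbolic Logic} 58 (1993), 128--138.
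\bibitem{LM} P. Larson and P. McKenney, Automorphisms of ${\cal P}(\lambda)/{\cal I}_\kappa$, {\it Fund. Math.} 233 (2016); arXiv:1506.03433.
\bibitem{LMS} J.-P. Levinski, M. Magidor and S. Shelah, Chang's conjecture for $\aleph_\omega$, {\it Israel J. Math.} 69 (1990), 161--172.
\bibitem{Ore} O. Ore, Some remarks on commutators, {\it Proc. Amer. Math. Soc.} 2 (1951), 307--314.
\bibitem{PZ} M. Po\'or and J. Zhang, A non-trivially non-trivial automorphism at an inaccessible cardinal, arXiv:2609.08061.
\bibitem{Scott} W. R. Scott, {\it Group Theory}, Prentice-Hall, 1964.
\bibitem{ST} S. Shelah and J. K. Truss, On distinguishing quotients of symmetric groups, {\it Ann. Pure Appl. Logic} 97 (1999), 47--83; arXiv:math/9805147.
\bibitem{Tod} S. Todorcevic, {\it Walks on Ordinals and Their Characteristics}, Birkh\"auser, 2007.
\bibitem{Truss} J. K. Truss, On recovering structures from quotients of their automorphism groups, in {\it Ordered Groups and Infinite Permutation Groups}, Kluwer, 1996.
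\end{thebibliography}

\end{document}
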